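\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Hom}{\operatorname{Hom}}
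\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Autoequivalences and categorical resolutions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct categorical resolutions of singularities which keep all derived
symmetries. Let $X$ be a separated scheme of finite type over a field of finite
transcendence degree over $\bbQ$. Then $D^b(coh(X))$ is a quotient of the
derived category of a smooth projective variety, to which {\it every}
autoequivalence lifts. Over any field of characteristic zero the same holds for
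each finitely generated group of autoequivalences. The proof rests on two facts
about smooth projective varieties: all objects are images of exceptional objects
under one functor, and all Fourier--Mukai endofunctors are corners of
autoequivalences of one larger variety.
\end{abstract}

\maketitle

\section{Introduction}

We study the symmetries of {\it categorical resolutions}. Namely, let $X$ be a
separated scheme of finite type over a field $k$ of characteristic zero and put
$D(X)=D^b(coh(X))$. Consider a smooth and proper DG category $\cT$ with a functor
$\pi_*:\cT\to D(X)$. We say that an autoequivalence $\phi$ of $D(X)$ {\it lifts}
to $\cT$ if $\pi_*\beta\simeq\phi\pi_*$ for some autoequivalence $\beta$ of
$\cT$. (All functors in this paper are DG quasi-functors.)

Automorphisms of a variety lift to its functorial resolution of singularities,
but other autoequivalences in general do not. Lunts noticed in [L1] that a
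resolution of a different kind can do better. For the union of $n+2$ general
hyperplanes in $\bbP^{n+1}$ he proved that the line bundles $\cO(t)$ stay
spherical on the associated configuration scheme, so that their twist functors
survive there. This suggests a question. Does every singular scheme have a
resolution which keeps all of its derived symmetries?

The existence of categorical resolutions is now well understood ([K], [L2], [L3],
[KL]). The category $D(X)$ is itself smooth ([L2]), but it is not proper when $X$
is singular. Kuznetsov and Lunts constructed smooth and proper resolutions of
proper schemes, and Efimov, using the glueing theorem of Orlov, presented $D(X)$
as a quotient of the derived category of a smooth proper variety ([E1], [O]). For
normal crossing varieties there is also a weakly crepant resolution ([GS]), on
which spherical objects stay spherical. These constructions depend on choices. To
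my knowledge it was not known whether even one given autoequivalence always lifts
to some smooth and proper resolution.

We prove the following (Theorem \ref{main}). {\it If $k$ has finite transcendence
degree over $\bbQ$, then there is a smooth projective variety $Y$ and a Verdier
quotient functor
$$\pi_*:D(Y)\to D(X)$$
such that all autoequivalences of $D(X)$ lift to $D(Y)$. For arbitrary $k$ such a
functor exists for every finitely generated group of autoequivalences.} When $X$
is proper, $\pi_*$ is a categorical resolution and the lifts extend the given
autoequivalences from $\Perf(X)\subset D(Y)$. The first assertion applies, for
example, to $\overline{\bbQ}$ and to the algebraic closure of any finitely
generated field. Its hypothesis is sharp: over every field of infinite
transcendence degree the assertion fails for $X=\bbA^2$ (Proposition
\ref{sharp}).

The proof uses two results about a smooth projective variety $Z$ over a field of
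finite transcendence degree. The first one resembles the theorem of Belyi:
{\it there is one functor $D(W)\to D(Z)$, with $W$ smooth and projective, such
that every object of $D(Z)$ is the image of an exceptional object} (Theorem
\ref{belyi}). The second one resembles the unitary dilation of a contraction
([Ha]): {\it there is one fully faithful functor $\iota:D(Z)\to D(Y)$, with $Y$
smooth and projective, such that every endofunctor of $D(Z)$ has the form
$\iota^L\beta\iota$ for an autoequivalence $\beta$ of $D(Y)$} (Theorem
\ref{dilation}). Here $\iota^L$ is the left adjoint of $\iota$.

The dilation theorem has two more consequences. Every equivalence between two
admissible subcategories of $D(Z)$ extends to an autoequivalence of $D(Y)$, as in
the theorem of Witt on quadratic forms (Corollary \ref{witt}). Also, every
birational transformation of $Z$ is induced by an autoequivalence of $D(Y)$
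(Corollary \ref{cremona}). Thus a whole Cremona group is realized by derived
symmetries of a single variety, although a birational map need not be regular on
any projective model ([DF]).

Several ideas come from earlier work. The twists of Section 4.1 are a variant of
those in [ST], [Ad], [HS], and their relation to mutations is familiar from local
Calabi--Yau varieties ([Br]). Segal wrote an arbitrary autoequivalence as a twist
([Se]), but the source of his spherical functor is not smooth and proper. In
Section 2.2 we attach cells by glueing and then localizing, as Efimov does in
[E2]. Lemma \ref{realize} is a derived form of the realization of persistence
modules in [CZ].

Let me also say what is not claimed. The variety $Y$ is much larger than $X$, and
$\pi_*$ is only a Fourier--Mukai functor. The lifts are not shown to satisfy the
relations of $\Aut D(X)$, so it is an extension of this group that acts on
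$D(Y)$. And for a proper scheme over $\bbC$ the question of lifting all
autoequivalences at once is left open.

\section{Compactifiable categories}

\subsection{Conventions and known results}
The field $k$ has characteristic zero. Schemes are separated and of finite type.
A {\it category} is a small idempotent complete pretriangulated DG category over
$k$. Tensor products, pushouts and the categories of functors $\Fun(\cA,\cB)$ are
taken in the Morita sense ([To]); equivalently, one may work with $k$-linear
stable $\infty$-categories. For smooth projective varieties our functors are the
Fourier--Mukai functors. The symbols $\Hom$ and $\End$ denote complexes, and an
object $e$ is {\it exceptional} if $\End(e)\simeq k$. We write $F^L$, $F^R$ for
the adjoints of $F$. A DG algebra $R$ also stands for the category generated by
one object with endomorphisms $R$.

Functors between smooth and proper categories have both adjoints. For a smooth
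and proper $\cT$ and any $\cA$ we have $\Fun(\cT,\cA)=\cT^{\op}\otimes\cA$
([TV]). For schemes we have $D(X)\otimes D(X')=D(X\times X')$ ([L2], Section 6;
[Pr], Appendix B).

\begin{defn} A functor $q:\cA\to\cA'$ is a {\it localization} if it identifies
$\cA'$ with the idempotent completion of $\cA/\cK$, where the thick subcategory
$\cK$ is generated by one object.
\end{defn}

Localizations are stable under compositions, pushouts, and tensor products with
categories which have a generator. Precomposition with a localization is fully
faithful on categories of functors. A localization gives a long exact sequence of
nonconnective $K$-groups, and $K_{-1}(D(X))=0$ for every scheme $X$ ([Sc]).

\begin{thm}[{[Th]}]\label{thomason} Let $\cB\subset\cA$ be a strictly full
triangulated subcategory such that each object of $\cA$ is a direct summand of an
object of $\cB$. An object of $\cA$ belongs to $\cB$ if and only if its class lies
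in the image of $K_0(\cB)$.
\end{thm}

This applies in particular to the essential image of a localization.

\begin{defn} A category is {\it geometric} if it is equivalent to an admissible
subcategory of $D(Z)$ for a smooth projective scheme $Z$. A {\it
compactification} of $\cA$ is a localization $\cT\to\cA$ with $\cT$ geometric. If
one exists, $\cA$ is {\it compactifiable}.
\end{defn}

Geometric categories are smooth and proper, and they are closed under tensor
products and opposites. One can always take $Z$ to be a rational variety: replace
it by the blow-up of a large projective space along $Z$. The projection of $D(Z)$
onto an admissible subcategory is an essentially surjective localization.

\begin{thm}[{[O], Theorem 4.15}]\label{orlov} A proper category with a
semiorthogonal decomposition into geometric categories is geometric.
\end{thm}

\begin{thm}[{[E1], Theorem 1.8}]\label{efimov} For every scheme $X$ the category
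$D(X)$ is compactifiable.
\end{thm}

(The variety in [E1] is smooth and proper. Its derived category embeds in that of
a smooth projective birational model.)

\subsection{Adjoining morphisms}
Given functors $f,g:\cA_0\to\cA$, denote by $\cA\langle f\to g\rangle$ the
category obtained from $\cA$ by freely adjoining a morphism from $f$ to $g$. It
is the pushout of
$$\cA\longleftarrow\cA_0\times\cA_0\longrightarrow
\cA_0\otimes k[\bullet\to\bullet].$$
A functor from it to $\cC$ is a pair $(x,a)$, where $x:\cA\to\cC$ and
$a:xf\to xg$.

For $g:\cT\to\cA$ put $\Cyl(g)=(\cT\times\cA)\langle z\to g\rangle$, where $z$ is
the inclusion of the first factor. This is the semiorthogonal glueing of $\cT$
and $\cA$ with $\Hom(z(t),a)=\Hom(g(t),a)$. By Theorem \ref{orlov} it is
geometric if $\cT$ and $\cA$ are.

\begin{prop}\label{lift} Let $\cA$ be compactifiable and $\cT$ geometric. Then
every functor $f:\cT\to\cA$ factors through some compactification of $\cA$.
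\end{prop}

\begin{proof} For a morphism $s:g\to h$ of functors $\cT\to\cA$ let $\cA\{s\}$ be
the localization of $\Cyl(g)$ which inverts the composition $z\to g\to h$. A
functor $\cA\{s\}\to\cC$ is the same as a functor $x:\cA\to\cC$ together with a
section of $x(s)$.

Suppose that $g\simeq q\tilde g$ for a compactification $q$. Then
$$\Cyl(\tilde g)\to\Cyl(g)\to\cA\{s\}$$
is a compactification. The functor $\cT\to\cA\{s\}$ induced by $h$ factors
through it, because this functor is isomorphic to $z$. We use this remark twice.

By Theorem \ref{thomason}, applied in $\cT^{\op}\otimes\cA$, the functor
$f\oplus f[1]$ factors through any compactification. Let $s:f\oplus f[1]\to f$ be
the projection and put $\cA_1=\cA\{s\}$. This category is obtained from $\cA$ by
freely adjoining a morphism $\theta:f\to f[1]$. By the remark, $f:\cT\to\cA_1$
factors through a compactification of $\cA_1$. The functors which factor through
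that compactification form a triangulated subcategory, so $\Cone(\theta)[-1]$ is
one of them.

Let $s_1:\Cone(\theta)[-1]\to f$ be the natural map and put
$\cA_2=\cA_1\{s_1\}$. By the remark, $f:\cT\to\cA_2$ factors through a
compactification of $\cA_2$. A section of $s_1$ is a null-homotopy of $\theta$.
The space of pairs consisting of a morphism and a null-homotopy of it is
contractible. Hence $\cA\to\cA_2$ is an equivalence.
\end{proof}

\begin{cor}\label{closure} Compactifiable categories are closed under finite
products, tensor products and localizations. If $\cA_0$ and $\cA$ are
compactifiable, then so is $\cA\langle f\to g\rangle$ for any $f,g:\cA_0\to\cA$.
\end{cor}

\begin{proof} The first assertion is clear. Replacing $\cA_0$ by a
compactification does not change the morphisms $xf\to xg$, so we may assume that
$\cA_0$ is geometric. Then $\cA\langle f\to g\rangle=\cA\{f\oplus g\to f\}$. This
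is compactifiable by Proposition \ref{lift} and the remark in its proof.
\end{proof}

\begin{example}\label{algebras} The following algebras are compactifiable.

a) The algebra $k[t]$, and the path algebra $R_1$ of the quiver with vertices
$1,0$, a loop $t$ at $1$ and an arrow $\epsilon:1\to0$.

b) The graded algebra $U_m=k\langle t,u\rangle/(ut-(t+1)u)$ with $\deg t=0$,
$\deg u=m$. It is the tensor algebra of the $k[t]$-bimodule $k[t]u$, so it is
obtained from $k[t]$ by adjoining one morphism of functors.

c) An ordinary algebra $A$ with orthogonal idempotents $e_1+\dots+e_r=1$, such
that $e_iAe_i=k[t]$, $e_iAe_j=0$ for $i>j$, and each $e_iAe_j$ is finitely
generated over $k[t]$ on both sides. Indeed, $A'=(1-e_r)A(1-e_r)$ is noetherian
of finite global dimension. So the bimodule $(1-e_r)Ae_r$ is perfect over $A'$
and defines a functor $g:k[t]\to A'$ with $A=\Cyl(g)$. Now use induction on $r$.
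\end{example}

\subsection{Representations}
Put $\Rep(\cA)=\Fun(\cA,\Perf(k))$. For an algebra this is the derived category
of left DG modules with finite dimensional total cohomology. A functor
$f:\cA\to\cA'$ gives a {\it restriction} $f^*:\Rep(\cA')\to\Rep(\cA)$. If $f$ is
a localization, then $f^*$ is fully faithful, and its image consists of the
representations which vanish on the kernel. We identify a smooth and proper $\cT$
with $\Rep(\cT^{\op})$. Every functor between such categories is then a
restriction.

For a representation $(x,a)$ of $\cA\langle f\to g\rangle$ there is an exact
triangle
\begin{equation}\label{end}
\End(x,a)\to\End(x)\to\Hom(f^*x,g^*x),
\end{equation}
where the second map is $\xi\mapsto g^*(\xi)\,a-a\,f^*(\xi)$.

\section{Images of exceptional objects}

The purpose of this section is to prove the next theorem.

\begin{thm}\label{belyi} Assume that $k$ has finite transcendence degree over
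$\bbQ$. For every geometric category $\cT$ there is a geometric category $\cU$
and a functor $\Phi:\cU\to\cT$ such that each object of $\cT$ is isomorphic to
$\Phi(e)$ for some exceptional object $e\in\cU$.
\end{thm}

After composing $\Phi$ with a projection one may take for $\cU$ the derived
category of a smooth projective variety. A reader interested only in finitely
many autoequivalences can pass directly to Section 4.

\subsection{Rigidifiable classes}

\begin{defn} A class $\cX$ of objects of $\Rep(\cA)$ is {\it rigidifiable} if
there is a compactifiable category $\cQ$ and a functor $f:\cA\to\cQ$ such that
each $x\in\cX$ is isomorphic to $f^*e$ for an exceptional $e\in\Rep(\cQ)$.
\end{defn}

\begin{lemma}\label{operations} i) A finite class is rigidifiable. Rigidifiable
classes are preserved by restrictions, by external tensor products, by extensions
of the ground field, and by adding all shifts.

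ii) Let $q:\cA\to\cA'$ be a localization and $\cX\subset\Rep(\cA')$. If $q^*\cX$
is rigidifiable, then so is $\cX$.

iii) Let $\cA$ be compactifiable and $\cX\subset\Rep(\cA)$ rigidifiable. Then the
class of all $y$ which fit in an exact triangle
$$y\to x\to y',\qquad x\in\cX,\quad\Hom(y,y')=0,$$
is rigidifiable.
\end{lemma}

\begin{proof} i). For a class of $r$ objects take $\cQ=\Perf(k)^r$.
Representations of a compactifiable category form a full subcategory of a
geometric one, so their $\Hom$ complexes commute with external products and field
extensions. This gives the rest.

ii). Given $f:\cA\to\cQ$, localize $\cQ$ by the image of the kernel of $q$. The
exceptional representations in question descend to this localization and remain
exceptional.

iii). Given $f:\cA\to\cQ$, the category $\Cyl(f)$ is compactifiable by Corollary
\ref{closure}. Its representations are triples $(y,e,y\to f^*e)$. Take $e$
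exceptional with $f^*e=x$. The map $\End(y)\to\Hom(y,x)$ is a quasi-isomorphism.
So by (\ref{end}) the endomorphism complex of the triple is $\End(e)\simeq k$.
\end{proof}

The whole construction starts from one infinite family. Let $V_N$ be the
$U_m$-module with basis $v_0,\dots,v_N$, where
$$\deg v_n=-mn,\qquad tv_n=nv_n,\qquad uv_n=v_{n-1},\qquad v_{-1}=0.$$
For $m=0$ let $V_N^+$ be the $R_1$-module $\epsilon:V_N\to k$ with
$\epsilon(v_n)=1$ for all $n$.

\begin{lemma}\label{basic} The classes $\{V_N\}_{N\geq0}\subset\Rep(U_m)$ and
$\{V_N^+\}_{N\geq0}\subset\Rep(R_1)$ are rigidifiable.
\end{lemma}

\begin{proof} For $V\in\Rep(k[t])$ let $V'$ be the complex $V[m]$ with $t$ acting
as $t+1$. Let $\cQ$ be the category whose representations consist of
$V\in\Rep(k[t])$, $L\in\Perf(k)$ and a $k[t]$-linear morphism
$$(u,\lambda):V\to V'\oplus L,$$
where $t$ acts on $L$ by zero. It is compactifiable by Corollary \ref{closure},
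and it receives a functor from $U_m$.

Take $V=V_N$, $L=k$, $\lambda(v_0)=1$ and $\lambda(v_n)=0$ for $n>0$. Then
$V'\oplus L$ is a sum of one dimensional modules with the eigenvalues
$0,\dots,N+1$, and $(u,\lambda)$ maps $kv_n$ isomorphically onto the summand with
the eigenvalue $n$. Modules with different eigenvalues are orthogonal. So both
$\End(V)$ and $\Hom(V,V'\oplus L)$ are identified with
$\bigoplus_{n=0}^N\End_{k[t]}(kv_n)$. The map between them in (\ref{end}) is
triangular, with $-1$ on the diagonal. Hence it is a quasi-isomorphism, and the
endomorphism complex of our representation is $\End(L)=k$.

For $m=0$ localize $\cQ$ by inverting $1-u$. The representations above descend,
since $u$ is nilpotent on them. The morphisms $t$ and
$\epsilon=\lambda(1-u)^{-1}$ define a functor from $R_1$ to this localization,
and the restrictions are the modules $V_N^+$.
\end{proof}

\subsection{Representations of posets}
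From here until the proof of Theorem \ref{belyi} we take $k=\bbQ$. For a finite
poset $I$ let $\bbQ I$ be its incidence algebra. Then $\Rep(I)=\Rep(\bbQ I)$ is
the bounded derived category of covariant functors from $I$ to finite dimensional
vector spaces. Denote by $P_i$ the projective object which is constant of rank
one on $\{j\geq i\}$ and zero elsewhere.

An {\it $I$-complex} is a finite simplicial complex $\Sigma$ with a base vertex
and subcomplexes $\Sigma_i$, $i\in I$, containing this vertex, such that
$\Sigma_i\subset\Sigma_j$ for $i\leq j$. The rational chains and the reduced
chains of the $\Sigma_i$ define objects $C(\Sigma)$ and $\tilde C(\Sigma)$ of
$\Rep(I)$. The second one is a direct summand of the first.

\begin{lemma}\label{realize} Given $I$ and $\ell$, there is a number $d$ with the
following property. Every $y\in\Rep(I)$ with cohomology in $\ell$ consecutive
degrees is a shift of $\tilde C(\Sigma)$ for an $I$-complex $\Sigma$ of dimension
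at most $d$.
\end{lemma}

\begin{proof} The algebra $\bbQ I$ has finite global dimension. So there is
$s\geq2$, depending only on $I$ and $\ell$, such that a shift of $y$ is a complex
of finite sums of the $P_i$ in homological degrees $s,\dots,2s-2$. Start with a
point and add these summands one at a time, in the order of increasing degree. We
keep all $\Sigma_j$ $(s-1)$-connected.

A summand $P_i$ in degree $n$ is attached by a morphism
$P_i[n-1]\to\tilde C(\Sigma)$, that is, by a class in $H_{n-1}(\Sigma_i,\bbQ)$.
Multiplying the class by a nonzero integer does not change the cone. Since
$n-1\leq2s-2$, by the rational Hurewicz theorem we may assume that the class is
given by a simplicial map from a triangulated sphere $S^{n-1}$ to $\Sigma_i$.
Attach the simplicial mapping cone of this map to $\Sigma$ and to all $\Sigma_j$
with $j\geq i$. The new simplices have dimension at most $n$, so $d=2s-2$ works.
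\end{proof}

Call $\cA$ a {\it retract} of $\cB$ if the identity functor of $\cA$ factors
through $\cB$.

\begin{lemma}\label{retract} A proper category with a full exceptional collection
is a retract of $\Rep(I)$ for some finite poset $I$.
\end{lemma}

\begin{pf}
\end{pf}
\begin{proof} For $w\in\cE$ let $\cE_w$ be the category of triples
$(V,y,V\otimes w\to y)$ with $V\in\Perf(\bbQ)$, $y\in\cE$. A proper category with
a full exceptional collection has the form $\cE_w$, where $\cE$ has a shorter
one. By induction $\cE$ is a retract of some $\Rep(I)$. Then $\cE_w$ is a retract
of $\Rep(I)_{w'}$, where $w'$ is the image of $w$. So let $\cE=\Rep(I)$. The
category $\cE_w$ is unchanged when $w$ is shifted, and it is a retract of
$\cE_{w\oplus w''}$ for any $w''$. By Lemma \ref{realize} we may therefore assume
that $w=C(\Sigma)$.

Let $\Lambda$ be the poset of pairs $(i,\sigma)$, where $\sigma$ is a nonempty
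simplex of $\Sigma_i$, with the componentwise order. Put
$I'=\Lambda\sqcup I\sqcup\{*\}$, with the additional relations $(i,\sigma)<*$,
and $(i,\sigma)<j$ for $i\leq j$. The projection from
$\{(i,\sigma)\mid i\leq j\}$ to the poset of simplices of $\Sigma_j$ is natural
in $j$. It has the right adjoint $\sigma\mapsto(j,\sigma)$, so it is a homotopy
equivalence. Hence the derived left Kan extension of a constant representation
$V$ of $\Lambda$ restricts on $I$ to $V\otimes C(\Sigma)$. It follows that
$\cE_w$ is equivalent to the full subcategory of $\Rep(I')$ on which all arrows
from $\Lambda$ to $*$ are quasi-isomorphisms. This embedding has an adjoint,
since both categories are smooth and proper.
\end{proof}

\begin{lemma}\label{reduce} Let $W$ be a smooth projective scheme over $\bbQ$.
There is a finite poset $I$ and a functor $J_1:D(W)\to\Rep(I)$ such that a class
$\cX\subset D(W)$ is rigidifiable whenever $J_1\cX$ is.
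\end{lemma}

\begin{proof} Consider the functors $D(W)\to D(W\times\bbP^1)$ which factor
through a proper category with a full exceptional collection. They are closed
under cones. Indeed, suppose that $G_1F_1$ and $G_2F_2$ factor through $\cE_1$
and $\cE_2$. Then the cone of any morphism $G_1F_1\to G_2F_2$ factors through the
category of triples $(y_1,y_2,G_1y_1\to G_2y_2)$, which is a proper glueing of
$\cE_1$ and $\cE_2$. The functors which factor through $\Perf(\bbQ)$ generate all
functors up to direct summands. So by Theorem \ref{thomason} our class contains
the functor
$$J(y)=y\boxtimes(\cO_0\oplus\cO_\infty[1]),$$
whose class in $K_0$ is zero. By Lemma \ref{retract} we have $J\simeq J_2J_1$
with $J_1:D(W)\to\Rep(I)$.

If $J_1\cX$ is rigidifiable, then so is $J\cX$. The two summands of $J(y)$ have
disjoint supports. By Lemma \ref{operations} iii) the objects $y\boxtimes\cO_0$,
$y\in\cX$, form a rigidifiable class. Their direct images on $W$ are the objects
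of $\cX$.
\end{proof}

\subsection{Bounded classes}

\begin{prop}\label{simplicial} For fixed $I$ and $d$ the objects
$\tilde C(\Sigma)$ with $\dim\Sigma\leq d$ form a rigidifiable class.
\end{prop}

\begin{proof} Let $\Delta_N$ be the join of $d+1$ copies of the discrete set
$\{0,\dots,N\}$. Its simplices are the functions $\sigma:c\to\{0,\dots,N\}$ with
$c\subset\{0,\dots,d\}$. In this proof every complex contains the empty simplex.
Replace $\Sigma$ by its barycentric subdivision. Then $\Sigma$ is a subcomplex of
some $\Delta_N$: the barycenters of the simplices of dimension $a$ go to the
$a$-th copy.

Put $R=\bbQ I\otimes R_1^{\otimes(d+1)}$, and let $x$ be the external product of
the constant representation of $I$ with $d+1$ copies of $V_N^+$. As $N$ varies,
the modules $x$ form a rigidifiable class by Lemmas \ref{operations} and
\ref{basic}. The module $x$ has a basis of pairs $(i,\sigma)$ with $i\in I$,
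$\sigma\in\Delta_N$. The vertices of $R$ are the pairs $(i,c)$. For $a\in c$ the
loop $t_a$ multiplies $(i,\sigma)$ by $\sigma(a)$, and the arrow $\epsilon_a$
restricts $\sigma$ to $c-\{a\}$. Hence the pairs with $\sigma\in\Sigma_i$ span a
submodule $y\subset x$. We claim that
$$\Hom(y,x/y)=0.$$

Let $M(i,\sigma)$ be the submodule generated by a basis vector $(i,\sigma)$ of
$y$. Its composition factors correspond to the pairs $(j,\tau)$, where $j\geq i$
and $\tau$ is a face of $\sigma$, and each occurs once. By induction all
composition factors of $y$, and so $y$ itself, lie in the triangulated category
generated by these submodules.

Let $c$ be the domain of $\sigma$. The module $M(i,\sigma)$ is the external
product of $P_i$ with the $R_1$-modules $(\bbQ v_{\sigma(a)}\to\bbQ)$ for
$a\in c$ and $(0\to\bbQ)$ for $a\notin c$. The second of these is the projective
module at the vertex $0$. The first is the cone of $t-\sigma(a)$ on the
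projective module at the vertex $1$. Therefore $\Hom(M(i,\sigma),x/y)$ is the
Koszul complex of the operators $t_a-\sigma(a)$, $a\in c$, on the component of
$x/y$ at the vertex $(i,c)$. The joint eigenvalues of the $t_a$ on this component
are the simplices with domain $c$ which are not in $\Sigma_i$. Since
$\sigma\in\Sigma_i$, the Koszul complex is acyclic, and the claim follows.

By Lemma \ref{operations} iii) the modules $y$ form a rigidifiable class. Forget
the loops and take the total complex of the cube formed by the $\epsilon_a$. This
is a restriction $\Rep(R)\to\Rep(I)$, and it takes $y$ to a shift of
$\tilde C(\Sigma)$.
\end{proof}

Call a class $\cX\subset\Rep(\cA)$ {\it bounded} if for each object $a\in\cA$ the
complexes $x(a)$, $x\in\cX$, have cohomology in a common finite range of degrees.
Restrictions preserve bounded classes.

\begin{cor}\label{bounded} Every bounded class of representations of a
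compactifiable category over $\bbQ$ is rigidifiable.
\end{cor}

\begin{proof} By Lemma \ref{operations} ii) we may assume that the class lies in
$D(W)$ with $W$ smooth and projective, and then by Lemma \ref{reduce} that it
lies in $\Rep(I)$. Now apply Lemma \ref{realize} and Proposition
\ref{simplicial}.
\end{proof}

\subsection{Arbitrary objects}
To remove the bound we record the cohomological degree as an eigenvalue.

\begin{prop}\label{all} The class of all objects of $\Rep(I)$ is rigidifiable.
\end{prop}

\begin{proof} Let $H$ be the graded path algebra with vertices $e_i$, $i\in I$,
arrows $\delta_{ij}\in e_iHe_j$ of degree one for $i<j$, and the relations
$(\sum\delta_{ij})^2=0$. It is proper and has a full exceptional collection, so
it is geometric. For a DG $H$-module $y$ form the complex
$\bigoplus_ie_iy\otimes P_i$ with the differential $d_y+\sum\delta_{ij}$, using
the inclusions $P_j\subset P_i$. This is a functor $\Rep(H)\to\Rep(I)$. Every
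object of $\Rep(I)$ is represented by a bounded minimal complex of projectives.
So it is the image of a finite dimensional graded $H$-module $y$ with $d_y=0$. It
suffices to show that such modules form a rigidifiable class. After a shift we
may assume that $y$ lies in degrees $-N,\dots,0$ for some $N$.

Forget the grading of $H$ and adjoin a variable $t$ with the relations
$$e_it=te_i,\qquad\delta_{ij}t=(t+1)\delta_{ij}.$$
The resulting ordinary algebra $A$ is compactifiable by Example \ref{algebras}
c). Let $y^\flat$ be the space $y$ placed in degree zero, with $t$ acting on
$y^{-n}$ as $n$. The $A$-modules $y^\flat$ form a bounded class. By Corollary
\ref{bounded} and Lemma \ref{basic} the modules $y^\flat\otimes V_N$ over
$A\otimes U_1$ form a rigidifiable class.

There is a homomorphism of graded algebras $H\otimes\bbQ[z]\to A\otimes U_1$,
$$e_i\mapsto e_i\otimes1,\qquad\delta_{ij}\mapsto\delta_{ij}\otimes u,\qquad
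z\mapsto t\otimes1-1\otimes t.$$
The restriction of $y^\flat\otimes V_N$ is the direct sum of the eigenspaces of
the central element $z$, and these are mutually orthogonal. The kernel of $z$ is
$\bigoplus_ny^{-n}\otimes v_n$, which is isomorphic to $y$ as a graded
$H$-module. It remains to apply Lemma \ref{operations} iii) and to restrict to
$H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{belyi}] We may assume that $\cT=D(W)$ for a
smooth projective variety $W$. Let us show that the class of all objects of
$D(W)$ is rigidifiable. For $k=\bbQ$ this follows from Lemma \ref{reduce} and
Proposition \ref{all}.

In general choose a finitely generated subfield $k_0\subset k$, over which $k$ is
algebraic and $W$ has a model $W_0$. By resolution of singularities $W_0$ is the
generic fiber of a morphism $\cW\to S$ of projective varieties over $\bbQ$, where
$\cW$ is smooth and $\bbQ(S)=k_0$. Let $\cX\subset D(W\times\bbP^1)$ be the class
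of inverse images of all objects of $D(\cW\times\bbP^1)$. This inverse image is
the extension of scalars to $k$ followed by a $k$-linear functor, so $\cX$ is
rigidifiable. Every bounded coherent complex on $W_0\times\bbP^1$ extends to
$\cW\times\bbP^1$. Hence $\cX$ contains all objects defined over $k_0$.

An object $y\in D(W)$ is defined over a finite extension $k_0(a)\subset k$. The
element $a$ identifies $\Spec k_0(a)$ with a closed point of $\bbP^1_{k_0}$. Take
the direct image of the model of $y$ on $W_0\times\bbP^1$ and extend the scalars
to $k$. We get an object of $\cX$ of the form $(y\boxtimes\cO_a)\oplus y'$, where
the support of $y'$ does not meet $W\times\{a\}$. Lemma \ref{operations} iii) and
the direct image to $W$ show that the objects $y$ form a rigidifiable class.

So we have a functor $f:\cT^{\op}\to\cQ$ as in the definition. By Proposition
\ref{lift} it factors as $\cT^{\op}\to\cT'\to\cQ$ through a compactification. Put
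$\cU=\Rep(\cT')$ and let $\Phi$ be the restriction to $\cT^{\op}$. The category
$\cU$ is geometric and contains $\Rep(\cQ)$ as a full subcategory.
\end{proof}

\section{Dilations of functors}

\subsection{Mutations and twist functors}
We need the following criterion of Rouquier and Anno, in the form proved in [Ad]
(see also [AL]).

\begin{thm}\label{spherical} Let $\Psi$ be a functor between geometric categories
and put $C=\Cone(\id\to\Psi^R\Psi)$. If $C$ is an equivalence and
$\Psi^R\simeq C\Psi^L$, then $\Cone(\Psi\Psi^R\to\id)$ is an autoequivalence.
\end{thm}

Let $Z$ be a smooth projective variety. Put $E=Z\times\bbP^1$ and
$N=\omega_Z\boxtimes\cO(-1)$. Let $Y\to E$ be the $\bbP^1$-bundle which
compactifies the total space of $N$. Denote by $i:E\to Y$ the zero section and by
$p:E\to Z$ the projection, and put
$$j=i_*p^*:D(Z)\to D(Y).$$
For an admissible subcategory $\cB\subset D(Z)$ the left mutation $L_{\cB}$ is
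defined by the triangles $x'\to x\to L_{\cB}x$ with $x'\in\cB$,
$L_{\cB}x\in\cB^{\perp}$ ([BK]).

\begin{prop}\label{mutation} The functor $j$ is fully faithful. For every
admissible $\cB\subset D(Z)$ there is an autoequivalence $\tau_{\cB}$ of $D(Y)$
such that the functors $\tau_{\cB}\,j$ and $jL_{\cB}$ are isomorphic on
${}^{\perp}\cB$.
\end{prop}

\begin{proof} For the divisor $E$ we have $i^!=N\otimes i^*[-1]$ and an exact
triangle of functors
\begin{equation}\label{divisor}
\id\to i^!i_*\to N\otimes(\cdot)[-1].
\end{equation}
Since $p_*p^*=\id$ and $p_*(N\otimes p^*(\cdot))=0$, the functor $j$ is fully
faithful.

Let $b$ be the inclusion of $\cB'=\cB\otimes D(\bbP^1)$ in $D(E)$, and put
$\Psi=i_*b$. Denote by $G$ the tensor product with $\cO_{\bbP^1}(1)[-\dim Y]$. It
commutes with $b$, $b^L$ and $b^R$. The functor $N\otimes(\cdot)[-1]$ equals
$S_EG$, where $S_E$ is the Serre functor, and $b^RS_E=S_{\cB'}b^L$. So by
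(\ref{divisor})
$$C=b^RS_EGb=S_{\cB'}G,\qquad\Psi^R=b^RS_EGi^*=S_{\cB'}Gb^Li^*=C\Psi^L.$$
By Theorem \ref{spherical} the functor $\tau_{\cB}=\Cone(\Psi\Psi^R\to\id)$ is an
autoequivalence.

Let $x\in{}^{\perp}\cB$. By Serre duality $x\otimes\omega_Z\in\cB^{\perp}$, so
$b^R(N\otimes p^*x)=0$. Now (\ref{divisor}) gives a functorial isomorphism
$\Psi^Rjx\simeq b^Rp^*x=p^*x'$. Under it the counit $\Psi\Psi^Rjx\to jx$ becomes
the map $jx'\to jx$, whose cone is $jL_{\cB}x$.
\end{proof}

\subsection{Dilation theorem}
For an endofunctor $F$ put $C_F=\Cone(\id\to F^RF)$. This functor measures the
failure of $F$ to be fully faithful.

\begin{thm}\label{dilation} Let $\cT$ be a geometric category and $\cF$ a class
of endofunctors of $\cT$. Assume that $k$ has finite transcendence degree over
$\bbQ$, or that $\cF$ is finite. Then there is a smooth projective rational
variety $Y$ and a fully faithful functor $\iota:\cT\to D(Y)$ with the following
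property. For each $F\in\cF$ there are autoequivalences $\alpha,\beta$ of $D(Y)$
with $\iota^L\alpha\iota=0$ and an exact triangle of functors
\begin{equation}\label{triangle}
\alpha\,\iota\,C_F\to\beta\,\iota\to\iota\,F.
\end{equation}
In particular $F\simeq\iota^L\beta\iota$.
\end{thm}

\begin{proof} {\it Step 1.} We may assume that $\id\in\cF$. There is a geometric
category $\cU$ with a functor
$$(\Phi_1,\Phi_2):\cU\to\Fun(\cT,\cT)\times\Fun(\cT,\cT)$$
such that each pair $(F^R,\id)$, $F\in\cF$, is the image of an exceptional object
$e_F$. In the first case this is Theorem \ref{belyi}. In the second case take a
product of copies of $\Perf(k)$.

Glue $\cT\times\cT$ and $\cU\otimes\cT$ semiorthogonally, as follows. Denote by
$u_1,u_2$ the embeddings of the two copies of $\cT$ and put
$$\Hom(u_sx,e\otimes y)=\Hom(x,\Phi_s(e)y),\qquad\Hom(e\otimes y,u_sx)=0.$$
By Theorem \ref{orlov} the result embeds in $D(Z)$ for a smooth projective
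rational variety $Z$. The functors $v_F=e_F\otimes(\cdot):\cT\to D(Z)$ are fully
faithful, because the $e_F$ are exceptional. By construction
$$v_F^Lu_1\simeq F,\qquad v_F^Lu_2\simeq\id.$$
Take $Y$ and $j$ as in Section 4.1 and put $\iota=ju_1$.

\medskip
\noindent{\it Step 2.} Let $u,v:\cT\to D(Z)$ be any fully faithful functors with
$\Hom(vy,ux)=0$ for all $x,y$. Put $G=v^Lu$, so that $G^R=u^Rv$. Denote by
$L_u,L_v$ and $\tau_u,\tau_v$ the mutations and the autoequivalences of
Proposition \ref{mutation} for the images of $u$ and $v$.

Put $w=\Cone(u\to vG)$, where the map is the unit $u\to vv^Lu$. The functor $w$
takes values in ${}^{\perp}v(\cT)$. Also $L_vw\simeq u[1]$, since $u$ takes
values in $v(\cT)^{\perp}$. The functor $v$ takes values in ${}^{\perp}u(\cT)$.
So Proposition \ref{mutation} gives
$$jw\simeq\tau_v^{-1}ju[1],\qquad jL_uv\simeq\tau_ujv.$$
The unit $u\to vG$ is the composition $u\to uG^RG=uu^RvG\to vG$. The octahedral
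axiom gives an exact triangle
$$uC_G\to w\to L_uvG.$$
Apply $\tau_u^{-1}j$ to it, and put $\beta_{u,v}=\tau_u^{-1}\tau_v^{-1}[1]$. We
obtain the exact triangle
\begin{equation}\label{move}
\tau_u^{-1}ju\,C_G\to\beta_{u,v}\,ju\to jv\,G.
\end{equation}
Moreover
\begin{equation}\label{orth}
\Hom(\tau_u^{-1}jux,jvy)=\Hom(ux,L_uvy)=0.
\end{equation}
If $G\simeq\id$, then $C_G=0$ and (\ref{move}) says that
$\beta_{u,v}\,ju\simeq jv$.

\medskip
\noindent{\it Step 3.} Fix $F\in\cF$. We go from $u_1$ to $v_F$ and return
through $u_2$ and $v_{\id}$. Namely, put
$$\gamma=\beta_{u_1,v_{\id}}^{-1}\,\beta_{u_2,v_{\id}}\,\beta_{u_2,v_F}^{-1}.$$
For these three pairs $G\simeq\id$, so $\gamma jv_F\simeq ju_1=\iota$. Apply
$\gamma$ to the triangle (\ref{move}) of the pair $(u_1,v_F)$. This gives
(\ref{triangle}) with $\alpha=\gamma\tau_{u_1}^{-1}$ and
$\beta=\gamma\beta_{u_1,v_F}$. By (\ref{orth}) we have
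$\Hom(\alpha\iota x,\iota y)=0$ for all $x,y$, that is, $\iota^L\alpha\iota=0$.
\end{proof}

\begin{cor}\label{quotient} In the notation of the theorem, let $q:\cT\to\cD$ be
the quotient by a thick subcategory $\cK$, up to direct summands. Assume that
$qF\simeq\phi q$ for an autoequivalence $\phi$ of $\cD$, and that
$F^L(\cK)\subset\cK$. Then the functor $\pi=q\iota^L$ satisfies
$\pi\beta\simeq\phi\pi$.
\end{cor}

\begin{proof} Both $F$ and $F^L$ preserve $\cK$, so their adjunction descends to
$\cD$. Since $\phi$ is an equivalence, we get $qF^L\simeq\phi^{-1}q$, and $q$
inverts the counit $F^LF\to\id$. The cone of this counit is $C_F^L[1]$, so
$qC_F^L=0$. Passing to left adjoints in (\ref{triangle}) gives an exact triangle
$$F^L\iota^L\to\iota^L\beta^{-1}\to C_F^L\iota^L\alpha^{-1}.$$
Applying $q$ we find $\phi^{-1}\pi\simeq\pi\beta^{-1}$.
\end{proof}

\subsection{Admissible subcategories and birational maps}
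Let $k$ have finite transcendence degree over $\bbQ$, and let $Z$ be any smooth
projective variety. Fix $\iota:D(Z)\to D(Y)$ as in Theorem \ref{dilation} for the
class of all endofunctors of $D(Z)$.

\begin{cor}\label{witt} For every equivalence $\phi:\cB_1\to\cB_2$ between
admissible subcategories of $D(Z)$ there is an autoequivalence $\beta$ of $D(Y)$
with $\beta\iota|_{\cB_1}\simeq\iota\phi$.
\end{cor}

\begin{proof} Let $b_1,b_2$ be the inclusions and take $F=b_2\phi b_1^L$. Then
$F^RF=b_1b_1^L$, and $C_F$ vanishes on $\cB_1$. Now use (\ref{triangle}).
\end{proof}

\begin{cor}\label{cremona} Let $q:D(Z)\to D(\Spec k(Z))$ be the restriction to
the generic point and put $\pi=q\iota^L$. For every birational transformation $f$
of $Z$ there is an autoequivalence $\beta$ of $D(Y)$ such that
$$\pi\beta\simeq f_*\pi,\qquad\beta(\iota\cO_z)\simeq\iota\cO_{f(z)}$$
for all closed points $z$ at which $f$ is a local isomorphism. In particular
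$\Bir(Z)$ is a quotient of a subgroup of $\Aut D(Y)$.
\end{cor}

\begin{proof} Let $U$ be the open set where $f$ is a local isomorphism. Choose a
resolution of the graph of $f$ whose projections $p_1,p_2$ are isomorphisms over
$U$ and $f(U)$ respectively. Take $F=p_{2*}p_1^*$. For $z\in U$ we have
$F(\cO_z)=\cO_{f(z)}$ and $C_F(\cO_z)=0$, which gives the second isomorphism. We
have $qF\simeq f_*q$, and $F^L$ preserves complexes with torsion cohomology. So
the first isomorphism follows from Corollary \ref{quotient}. It determines $f$ in
terms of $\beta$, because $\pi$ is a quotient functor.
\end{proof}

\begin{remark} Over an arbitrary $k$ both corollaries hold, with the same proofs,
for any finite set of equivalences or of birational maps.
\end{remark}

\section{Resolutions of singular schemes}

\subsection{Lifting an autoequivalence to a functor}
To use Corollary \ref{quotient} we must lift $\phi$ to an endofunctor whose
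adjoint also preserves the kernel. The obstruction lies in a negative $K$-group.

\begin{prop}\label{twosided} Let $q:\cT\to\cD$ be a compactification with kernel
$\cK$. Assume that $K_{-1}(\cK^{\op}\otimes\cK)=0$. Then for every
autoequivalence $\phi$ of $\cD$ there is a functor $F:\cT\to\cT$ with
$qF\simeq\phi q$ and $qF^L\simeq\phi^{-1}q$.
\end{prop}

\begin{proof} Let $\cM$ be the derived category of all $\cT$-bimodules $M(y,x)$,
contravariant in $y$ and covariant in $x$. Its compact objects are the bimodules
$$M_F(y,x)=\Hom(y,Fx)=\Hom(F^Ly,x),\qquad F\in\Fun(\cT,\cT).$$
Let $L_1$ and $L_2$ be the endofunctors of $\cM$ given by extension and then
restriction of scalars along $q$, in the variables $y$ and $x$ respectively. They
are Bousfield localizations, which commute with each other and with direct sums.
We have
$$L_1M_F=\Hom(qy,qFx),\qquad L_2M_F=\Hom(qF^Ly,qx).$$
Let $\Gamma_s$ be the fiber of $\id\to L_s$. Then $\Gamma_1\Gamma_2$ is the
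projection onto the localizing subcategory generated by $\cK^{\op}\otimes\cK$.
The corresponding localization is
$$L=\Cone(\Gamma_1\Gamma_2\to\id)=L_1\times_{L_1L_2}L_2.$$

Consider the bimodule
$$M(y,x)=\Hom(qy,\phi qx)=\Hom(\phi^{-1}qy,qx).$$
It belongs to $L_1\cM$ and is compact there, because it corresponds to the object
$\phi q$ of $\Fun(\cT,\cD)=\cT^{\op}\otimes\cD$. In the same way the functor
$\phi^{-1}q$ shows that $M$ is a compact object of $L_2\cM$. So the functors
$\Hom(M,L_1(\cdot))$, $\Hom(M,L_2(\cdot))$ and $\Hom(M,L_1L_2(\cdot))$ commute
with direct sums. By the formula for $L$, the object $M$ is compact in $L\cM$.

By [N] the compact objects of $L\cM$ form the idempotent completion of
$(\cT^{\op}\otimes\cT)/(\cK^{\op}\otimes\cK)$. By our assumption
$K_0(\cT^{\op}\otimes\cT)$ maps onto the group $K_0$ of this completion. Theorem
\ref{thomason} now gives $M\simeq LM_F$ for some $F$. Applying $L_1$ and $L_2$ we
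get the two required isomorphisms.
\end{proof}

\subsection{Vanishing of the obstruction}

\begin{prop}\label{vanishing} For every scheme $X$ there is a smooth projective
variety $Z$ and an essentially surjective localization $q:D(Z)\to D(X)$ whose
kernel $\cK$ satisfies $K_{-1}(\cK^{\op}\otimes\cK)=0$.
\end{prop}

\begin{proof} {\it Step 1.} By the theorem of Nagata $X$ is open in a proper
scheme $X_0$. Choose closed subschemes
$X_0\supset X_1\supset\dots\supset X_n=\emptyset$ such that each
$U_s=(X_s-X_{s+1})_{red}$ is smooth and affine. By resolution of singularities
$U_s$ is open and dense in a smooth projective scheme $P_s$, such that the
inclusion of $U_s$ extends to a morphism $P_s\to X_s$. The preimage of $U_s$
under this morphism is $U_s$. Put $P=\bigsqcup P_s$, and let $f:D(P)\to D(X)$ be
the direct image to $X_0$ followed by the restriction to $X$. By Theorem
\ref{efimov} and Proposition \ref{lift} the functor $f$ factors through a
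localization $q:D(Z)\to D(X)$ with $Z$ smooth and projective. Let $\cK$ be its
kernel.

\medskip
\noindent{\it Step 2.} For a category $\cA$ and a scheme $W$ let $H(W)$ be the
nonconnective $K$-theory spectrum of $D(W)\otimes\cA$. Call $\cA$ {\it good} if

a) $H(W')\to H(W)\to H(W-W')$ is a fiber sequence for each closed subscheme $W'$
of each $W$;

b) $H_{-1}(W)=0$ for each $W$.

\noindent We claim that for a good $\cA$ the map $H_0(P)\to H_0(X)$ induced by
$f$ is surjective. Indeed, by a) the spectrum $H(W)$ depends only on $W_{red}$.
By a) and b) the restrictions to open subschemes are surjective on $H_0$. In
particular the composition $H_0(P_s)\to H_0(X_s)\to H_0(U_s)$ is surjective. So
$H_0(X_s)$ is generated by the images of $H_0(P_s)$ and $H_0(X_{s+1})$. By
descending induction $H_0(P)$ maps onto $H_0(X_0)$, which maps onto $H_0(X)$.

\medskip
\noindent{\it Step 3.} For every scheme $V$ the category $D(V)$ is good, because
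$H(W)$ is then the $K$-theory of coherent sheaves on $W\times V$ ([Q], [Sc]).
Since $f$ factors through $q$, Step 2 shows that the map
\begin{equation}\label{onto}
K_0(D(V)\otimes D(Z))\to K_0(D(V)\otimes D(X))
\end{equation}
is surjective. Taking $V=\Spec k$ and using Theorem \ref{thomason}, we see that
$q$ is essentially surjective.

It follows that $\cK$ is good. Indeed, $K(D(W)\otimes\cK)$ is the fiber of the
map $K(D(W)\otimes D(Z))\to K(D(W)\otimes D(X))$. So a) is inherited from $D(Z)$
and $D(X)$, and b) follows from the surjectivity of (\ref{onto}) and from b) for
$D(Z)$.

\medskip
\noindent{\it Step 4.} Grothendieck duality identifies $D(W)^{\op}$ with $D(W)$.
It commutes with proper direct images and with restrictions to open subschemes.
So Step 2 for $\cA=\cK$ shows that the first map in the exact sequence
\begin{multline*}
K_0(D(Z)^{\op}\otimes\cK)\to K_0(D(X)^{\op}\otimes\cK)\\
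\to K_{-1}(\cK^{\op}\otimes\cK)\to K_{-1}(D(Z)^{\op}\otimes\cK)
\end{multline*}
is surjective. The last group is zero by b). Hence
$K_{-1}(\cK^{\op}\otimes\cK)=0$.
\end{proof}

\subsection{Lifting theorem}

\begin{thm}\label{main} Let $X$ be a separated scheme of finite type over a field
$k$ of characteristic zero, and let $G$ be a subgroup of $\Aut D(X)$. Assume that
$k$ has finite transcendence degree over $\bbQ$, or that $G$ is finitely
generated. Then there is a smooth projective rational variety $Y$ and a functor
$\pi_*:D(Y)\to D(X)$ such that

i) $\pi_*$ is a Verdier quotient functor, and its kernel is generated by one
object;

ii) for every $\phi\in G$ there is an autoequivalence $\beta$ of $D(Y)$ with
$\pi_*\beta\simeq\phi\pi_*$;

iii) if $X$ is proper, then $\pi_*$ has a fully faithful left adjoint
$\pi^*:\Perf(X)\to D(Y)$ on perfect complexes, and $\beta\pi^*\simeq\pi^*\phi$
for $\phi$, $\beta$ as in ii).
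\end{thm}

\begin{proof} Take $q:D(Z)\to D(X)$ as in Proposition \ref{vanishing}. For each
$\phi\in G$ choose a functor $F_\phi$ as in Proposition \ref{twosided}. Apply
Theorem \ref{dilation} to $\cT=D(Z)$ and to the class of all $F_\phi$. In the
second case use only a finite set of generators of $G$. This is enough, since the
autoequivalences which lift form a group. Put $\pi_*=q\iota^L$.

i). Both $q$ and $\iota^L$ are essentially surjective localizations.

ii). This is Corollary \ref{quotient}.

iii). For $P\in\Perf(X)$ the functor $h_P=\Hom(P,\cdot)$ is a representation of
$D(X)$, since $X$ is proper. Its restriction along $\pi_*$ is an object of
$\Rep(D(Y))=D(Y)^{\op}$, which we call $\pi^*P$. Thus
$\Hom(\pi^*P,y)=\Hom(P,\pi_*y)$. The functor $\pi^*$ is fully faithful, because
the Yoneda embedding and the restriction along a localization are such. An object
$P\in D(X)$ is perfect if and only if $\Hom(P,x)$ has finite dimensional total
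cohomology for all $x\in D(X)$, as one sees by taking skyscraper sheaves for $x$.
So $\phi$ preserves $\Perf(X)$. Finally,
$$\Hom(\beta\pi^*P,y)=\Hom(P,\pi_*\beta^{-1}y)=\Hom(P,\phi^{-1}\pi_*y)
=\Hom(\pi^*\phi P,y)$$
functorially in $P$ and $y$.
\end{proof}

Part iii) says that $(D(Y),\pi^*,\pi_*)$ is a categorical resolution of $X$ in
the sense of [K].

\begin{remark} The theorem is compatible with extension of the ground field. So
let $X$ be a complex scheme with a model over a subfield $k\subset\bbC$ of finite
transcendence degree. Then one $Y$ serves for all autoequivalences defined over
the algebraic closure of $k$. For the Calabi--Yau union of hyperplanes in [L1]
this covers all autoequivalences defined over $\overline{\bbQ}$, and the twists
considered there are among them.
\end{remark}

\subsection{The role of the ground field}

\begin{prop}\label{sharp} Assume that $k$ has infinite transcendence degree over
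$\bbQ$. Let $Y$ be a smooth projective variety and $\pi:D(Y)\to D(\bbA^2)$ a
localization. Then some automorphism of $\bbA^2$ does not lift to $D(Y)$.
\end{prop}

\begin{proof} The variety $Y$ and the Fourier--Mukai kernel of $\pi$ are defined
over a finitely generated subfield $k_0$. Let $V$ be a smooth variety over $k_0$
and $M\in D(V_k)$. A derivation $\partial$ of $k$ over $k_0$ has a
Kodaira--Spencer class $\kappa_M(\partial)\in\Ext^1(M,M)$. It is the class of the
first order deformation of $M$ obtained by base change along
$1+\varepsilon\partial:k\to k[\varepsilon]$. The map $\kappa_M$ is $k$-linear,
and it commutes with isomorphisms and with functors defined over $k_0$. Let
$r(M)$ be its rank. We apply this to the kernels of Fourier--Mukai functors.

For any autoequivalence $\beta$ of $D(Y)$ we get
$$r(\pi\beta)\leq r(\beta)\leq\dim\Ext^1(\beta,\beta)=\dim HH^1(Y).$$
Take $n>\dim HH^1(Y)$ and elements $a_1,\dots,a_n\in k$ which are algebraically
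independent over $k_0$. Let $\phi$ be induced by the automorphism
$(x,y)\mapsto(x,y+\sum a_sx^s)$. The image of $\kappa_\phi$ is spanned by the
vector fields $x^s\partial_y$, so $r(\phi)=n$. Precomposition with $\pi$ is fully
faithful, hence $r(\phi\pi)=n$. Therefore $\phi\pi$ is not isomorphic to any
$\pi\beta$.
\end{proof}

\end{document}
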